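\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[mathscr]{eucal}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{problem}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\up}[1]{\textup{#1}}
\newcommand{\V}{\mathsf{V}}
\newcommand{\Syn}{\operatorname{Syn}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}

\begin{document}

\title[Strongly nonfinitely based ai-semirings]{Strongly nonfinitely based ai-semirings, with and without $S_7$}
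\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Semiring, finite basis problem, strongly nonfinitely based, syntactic semiring}

\begin{abstract}
The $3$-element ai-semiring $S_7$ is known to be strongly nonfinitely based: no finite ai-semiring whose variety contains it has a finite identity basis. We prove the converse for commutative ai-semirings, and for a wider class. A finite commutative ai-semiring is strongly nonfinitely based if and only if its variety contains $S_7$, and otherwise it embeds in a finitely based finite ai-semiring. Two inequalities decide which case occurs. We also remove the semiring axioms from the known theorem, by showing that every finite algebra with two binary operations whose variety contains $S_7$ is nonfinitely based. Finally, we give noncommutative strongly nonfinitely based ai-semirings of orders $6$ and $8$ whose varieties avoid $S_7$, whose subgroups are trivial, and which are not inherently nonfinitely based.
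\end{abstract}

\maketitle

\section{Introduction}
An \emph{ai-semiring} is an algebra $\langle S;+,\cdot\rangle$ in which $+$ is a semilattice operation and $\cdot$ is an associative operation distributing over $+$ on both sides. It is ordered by setting $x\leq y$ when $x+y=y$. No constants are included in the signature, and $\V(A)$ denotes the variety generated by an algebra $A$. An algebra or variety is \emph{finitely based} (FB) when its identities follow from finitely many of them, and is \emph{nonfinitely based} (NFB) otherwise. Some finite ai-semirings pass the NFB property upward to larger varieties. A finite ai-semiring $S$ is \emph{inherently nonfinitely based} (INFB) if every locally finite variety containing $S$ is NFB, and \emph{strongly nonfinitely based} (SNFB) if every finite ai-semiring whose variety contains $S$ is NFB. Examples of the first kind were found by Dolinka~\cite{dol}, and more recently by Ren, Yue and Zhou~\cite{RYZ}.

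Much of the recent work on these properties concerns the following semiring $S_7$.
\begin{center}
\begin{tabular}{c|ccc}
$+$&$1$&$a$&$0$\\
\hline
$1$&$1$&$0$&$0$\\
$a$&$0$&$a$&$0$\\
$0$&$0$&$0$&$0$
\end{tabular}\qquad
\begin{tabular}{c|ccc}
$\cdot$&$1$&$a$&$0$\\
\hline
$1$&$1$&$a$&$0$\\
$a$&$a$&$0$&$0$\\
$0$&$0$&$0$&$0$
\end{tabular}
\end{center}
Jackson, Ren and Zhao \cite[Theorem 4.9]{JRZ} showed that a finite ai-semiring is NFB if its variety contains $S_7$ and the elements lying outside of subgroups form an order ideal. They also showed that a finite ai-semiring with a nonabelian nilpotent subgroup is SNFB \cite[Theorem~6.1]{JRZ}. After further cases were treated in \cite{WRZ,GJRZ}, the order ideal hypothesis was removed by Wang, Yin and Wang \cite{WYW} and by Yue and Shao~\cite{YS}. Thus $S_7$ is SNFB. In the other direction, only isolated NFB ai-semirings appear to have been shown not to be SNFB. The first two, both commutative and of order $6$, are due to Shao, Ren and Gao~\cite{SRG}; see also Ma and Yue~\cite{MY}.

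This leaves the problem of determining which finite ai-semirings are SNFB. Our main result solves it in the commutative case: \emph{a finite commutative ai-semiring $S$ is SNFB if and only if $S_7\in\V(S)$, and otherwise $S$ embeds in a finitely based finite ai-semiring.} The second alternative occurs exactly when $S$ satisfies one of two inequalities, so it can be recognised from the operation tables in polynomial time. The result holds more generally for what we call \emph{centred} ai-semirings. These include all nilpotent ai-semirings, and all those whose subgroups are central.

We also strengthen the theorem of \cite{WYW,YS} itself. Let us call a finite ai-semiring $S$ \emph{absolutely nonfinitely based} (ANFB) if a variety $V$ is NFB whenever
\[
S\in V\subseteq\V(A)
\]
for some finite algebra $A$ in the signature $\{+,\cdot\}$. Here $A$ is not required to satisfy any associative, commutative, idempotent or distributive law. Clearly INFB implies ANFB, which implies SNFB. We show that $S_7$ is ANFB, as is every finite ai-semiring with a nonabelian nilpotent subgroup.

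To our knowledge, every SNFB ai-semiring found so far has $S_7$ in its variety, has a nonabelian nilpotent subgroup, or is INFB. Our classification makes it natural to ask whether these three causes account for all examples. They do not: we give two counterexamples, one of which is a semiring with $0$ and $1$ in the classical sense. A classification of all finite SNFB ai-semirings remains open.

The article is arranged as follows. Section~\ref{sec:lang} translates the finite basis property into statements about languages. Section~\ref{sec:abs} deals with varieties generated by arbitrary finite algebras (Theorem~\ref{thm:abs}). The new ingredient there is Proposition~\ref{pro:transfer}. The rest of that section is a short form of the method of \cite{WYW,YS}, which combines Parikh's theorem with random set systems; the private point argument is that of \cite{WYW}. Section~\ref{sec:class} contains the classification (Theorem~\ref{thm:class}), and Section~\ref{sec:new} contains the two counterexamples (Theorems~\ref{thm:T8} and~\ref{thm:T6}). Some problems are collected in Section~\ref{sec:problems}.

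\section{Inequalities and languages}\label{sec:lang}
We write $X^+$ and $X^*$ for the free semigroup and free monoid on $X$, and $\varepsilon$ for the empty word. The set of letters in a word $\bu$ is $c(\bu)$, and $|\bu|$ is its length. A word is \emph{linear} if it repeats no letter, and an \emph{arrangement} of a set $U$ is a linear word $\bu$ with $c(\bu)=U$. A \emph{polynomial} over $X$ is a finite nonempty subset of $X^+$, written as a sum. Under union and setwise product, the polynomials form the free ai-semiring on $X$. For a word $\bw$ and a polynomial $\bt$, the \emph{inequality} $\bw\leq\bt$ is the identity $\bw+\bt\approx\bt$. Within ai-semirings, each identity is equivalent to finitely many inequalities.

For a finite ai-semiring $S$, we let $S^1$ be the multiplicative semigroup with a new identity adjoined, and $x^\omega$ the idempotent power of $x$. The words \emph{idempotent} and \emph{subgroup} always refer to multiplication. As in \cite{JRZ}, an element is \emph{cyclic} if it lies in a subgroup, and a semiring is \emph{flat} if it has a multiplicative zero $0$ that is the sum of any two distinct elements. The flat semiring $S_c(a_1\dots a_k)$ consists of $0$ and the nonempty subsets of $\{a_1,\dots,a_k\}$; the product of two subsets is their union if they are disjoint, and is $0$ otherwise. It lies in $\V(S_7)$ for every $k$, by \cite[Proposition~2.6]{JRZ}.

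Let $X$ be finite and $L\subseteq X^+$. Identify polynomials $\bs$ and $\bt$ over $X$ when
\[
\bp\bs\bq\subseteq L\iff\bp\bt\bq\subseteq L\qquad\text{for all }\bp,\bq\in X^*.
\]
This is a congruence, and the quotient $\Syn(L)$ is a version of the syntactic semiring of Pol\'ak~\cite{pol}. Automata are deterministic unless stated otherwise.

\begin{lem}\label{lem:syn}
\begin{enumerate}
\item $\Syn(L)$ satisfies $\bw\leq\bt$ if and only if
\[
\bp\,\sigma(\bt)\,\bq\subseteq L\ \Longrightarrow\ \bp\,\sigma(\bw)\,\bq\subseteq L
\]
for all $\bp,\bq\in X^*$ and all substitutions $\sigma$ of polynomials over $X$ for the variables. If $\bw$ is linear, it suffices to substitute words from $X^+$.
\item If $\bt\subseteq L$ and $\bw\in X^+\backslash L$, then $\bw\leq\bt$ fails in $\Syn(L)$.
\item If an automaton with $m$ states accepts $L$, then $|\Syn(L)|\leq 2^{m^m}$.
\end{enumerate}
\end{lem}
\begin{proof}
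The first assertion of (1) restates the definition, and (2) follows from it. If $\bw$ is linear, each word of $\sigma(\bw)$ has the form $\sigma'(\bw)$, where $\sigma'$ selects one word from each $\sigma(x)$; and then $\sigma'(\bt)\subseteq\sigma(\bt)$. For (3), two polynomials are identified whenever their words induce the same set of transformations of the states.
\end{proof}

All of our nonfinite basis proofs use the following test.

\begin{lem}\label{lem:test}
Let $V$ be a variety of ai-semirings. Suppose that for each $K\geq1$ there are a finite set $X$ and a language $L\subseteq X^+$ with these properties\up:
\begin{enumerate}
\item[(a)] if $\bv\in X^+$ and $V\models\bv\leq\bs$, where $\bs$ is a sum of at most $K$ words of $L$, then $\bv\in L$\up;
\item[(b)] $V$ satisfies some inequality $\bw\leq\bt$ with $\bt\subseteq L$ and $\bw\in X^+\backslash L$.
\end{enumerate}
Then $V$ is NFB.
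\end{lem}
\begin{proof}
Suppose that $V$ is defined within ai-semirings by finitely many inequalities $\bw_i\leq\bt_i$. Let $K$ be the largest of the numbers $\sum_{\bu\in\bt_i}|\bw_i|^{|\bu|}$, and take the corresponding $L$. Assume that $\bp\sigma(\bt_i)\bq\subseteq L$ and $\bv\in\sigma(\bw_i)$. We may choose nonempty subsets $\sigma'(x)\subseteq\sigma(x)$, each of at most $|\bw_i|$ words, such that $\bv\in\sigma'(\bw_i)$. Then $\bp\sigma'(\bt_i)\bq$ is a sum of at most $K$ words of $L$, and $V\models\bp\bv\bq\leq\bp\sigma'(\bt_i)\bq$. So $\bp\bv\bq\in L$ by~(a). Lemma~\ref{lem:syn}(1) now gives $\Syn(L)\in V$, which contradicts (b) and Lemma~\ref{lem:syn}(2).
\end{proof}

\section{Semirings in varieties generated by finite algebras}\label{sec:abs}
We first show that the ai-semirings in any finitely generated variety are controlled by a single finite monoid.

\begin{pro}\label{pro:transfer}
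For every finite algebra $A$ in the signature $\{+,\cdot\}$ there is a finite monoid $M$ with the following property. If under each assignment into $M$ some word of $\bt$ has the same value as $\bw$, then every ai-semiring in $\V(A)$ satisfies $\bw\leq\bt$. In particular, every ai-semiring in $\V(A)$ lies in the variety of the power semiring $\wp(M)$.
\end{pro}
\begin{proof}
Let $M$ be the monoid of all transformations of $A\mathbin{\dot\cup}\{*\}$, acting on the right. For a word $\bu=x_1\dots x_k$, let $[\bu]$ be the term $(\dots(x_1x_2)\dots)x_k$. Given an assignment $\theta$ into $A$, let $\phi(x)\in M$ send $*$ to $\theta(x)$ and each $d\in A$ to $d\cdot\theta(x)$. Then $\phi(\bu)$ sends $*$ to $\theta([\bu])$. Thus if $\bw$ and $\bt=\bu_1+\dots+\bu_r$ are as in the statement, we have
\begin{equation}\label{eq:oneof}
\theta([\bw])\in\{\theta([\bu_1]),\dots,\theta([\bu_r])\}\quad\text{for every }\theta.
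\end{equation}

We now express \eqref{eq:oneof} by an identity, without assuming anything about $+$. For a term $s$ and a word $\bv=z_1\dots z_k$, write $s\oplus\bv$ for $(\dots((s+z_1)+z_2)\dots)+z_k$. Let $Y=\{y_1,\dots,y_r\}$, let $x$ and $z$ be two further variables, and identify $\bv,\bv'\in Y^+$ when $A\models x\oplus\bv\approx x\oplus\bv'$. This is a congruence of finite index on $Y^+$; let $T$ be the quotient semigroup. Choose a word $\be$ that contains every letter of $Y$ and represents an idempotent in the minimal ideal of $T$. Then $\be T\be$ is a group with identity $\be$, so there is $d\geq1$ with $(\be y_i\be)^d=\be$ in $T$ for all $i$. It follows that
\[
y_1\oplus\be\approx y_1\oplus(\be z\be)^d
\]
holds in $A$ under every assignment giving $z$ the same value as some $y_i$. By \eqref{eq:oneof}, substituting $[\bu_i]$ for $y_i$ and $[\bw]$ for $z$ produces an identity of $A$. In an ai-semiring, its two sides reduce to $\bt$ and $\bt+\bw$.

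Finally, if $\wp(M)\models\bw\leq\bt$, then assigning singletons to the variables shows that $\bw$ and $\bt$ satisfy the hypothesis.
\end{proof}

The next lemma is a variant of the constructions in \cite{WYW,YS}. We use Parikh's theorem \cite{par} in the following form: the letter-count vectors of the words in a regular language form a finite union of sets $\{b+\sum_j\lambda_jp_j\mid\lambda_j\in\mathbb{N}\}$, each given by finitely many nonnegative integer vectors $b,p_1,p_2,\dots$.

\begin{lem}\label{lem:family}
For every finite monoid $M$ and every $K\geq1$, there are a set $X=\{x_1,\dots,x_N\}$ and a family $\mathscr{F}$ of nonempty proper subsets of $X$ such that\up:
\begin{enumerate}
\item among any $K$ or fewer distinct members of $\mathscr{F}$, each has a \emph{private point}, lying in none of the others\up;
\item for every $\phi\colon X\to M$, some arrangement $\bu$ of some member of $\mathscr{F}$ has $\phi(\bu)=\phi(x_1\dots x_N)$.
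\end{enumerate}
\end{lem}
\begin{proof}
For each $\mu\in M$, the words over the alphabet $M$ with product $\mu$ form a regular language. Fix a Parikh representation for each of these languages. Given $\phi$, put $\mu=\phi(x_1\dots x_N)$ and $n_s=|\phi^{-1}(s)|$ for $s\in M$. Write $(n_s)=b+\sum_j\lambda_jp_j$ using the representation for $\mu$, and put $(c_s)=b+\sum_j\lfloor\lambda_j/2\rfloor p_j$. Then $0\leq c_s\leq n_s$ and $|c_s-\lfloor n_s/2\rfloor|\leq C$, for an integer $C$ depending only on $M$. Every subset of $X$ that meets each $\phi^{-1}(s)$ in exactly $c_s$ points has an arrangement with value $\mu$.

We have $\binom{n}{\lfloor n/2\rfloor}\geq2^n/(n+1)$, and adjacent binomial coefficients $\binom nj$ differ by a factor of at most $n$. So a uniformly random subset of $X$ has an arrangement with value $\mu$ with probability at least
\[
\prod_{s\in M}2^{-n_s}\binom{n_s}{c_s}\geq(N+1)^{-d},\qquad\text{where }d=|M|(C+1).
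\]
Choose $\ell=(N+1)^{d+2}$ subsets uniformly and independently. The probability that they fail (2) is at most $|M|^N\exp(-(N+1)^2)$. The probability that one of them is contained in the union of $K$ of the others is at most $\ell^{K+1}(1-2^{-K-1})^N$. Both bounds tend to $0$, so for large $N$ we have $\ell>K$ and some choice avoids both events. This choice satisfies (1) and (2). No chosen set contains another, so all are nonempty and proper.
\end{proof}

\begin{thm}\label{thm:abs}
Let $A$ be any finite algebra in the signature $\{+,\cdot\}$. If a subvariety $V$ of $\V(A)$ contains $S_c(a_1\dots a_k)$ for every $k$, then $V$ is NFB.
\end{thm}
\begin{proof}
If $V$ is FB, then so is its intersection with the variety of ai-semirings. We may therefore assume that $V$ consists of ai-semirings, and apply Lemma~\ref{lem:test}. Take $M$ from Proposition~\ref{pro:transfer} and, given $K$, take $X$ and $\mathscr{F}$ from Lemma~\ref{lem:family}. Let $L$ be the set of all arrangements of members of $\mathscr{F}$. Then $x_1\dots x_N\notin L$, while $V\models x_1\dots x_N\leq\sum_{\bu\in L}\bu$. This gives (b).

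For (a), let $V\models\bv\leq\bs$, where the words of $\bs$ are arrangements of the distinct members $U_1,\dots,U_r$ of $\mathscr{F}$, with $r\leq K$. Put $U=\bigcup_iU_i$ and choose a private point $p_i\in U_i$ for each $i$. For $x\in U$, the set
\[
Z_x=\{x\}\cup\{p_i\mid x\notin U_i\}
\]
meets each $U_i$ exactly once. Consider the semiring $S_c(a_1\dots a_{|U|})$, with its letters renamed as $a_x$ for $x\in U$. Send $y\in U$ to the nonempty set $\{a_x\mid y\in Z_x\}$, and send all other variables to $0$. Every word of $\bs$ takes the value $\{a_x\mid x\in U\}$, which is minimal in the order, so $\bv$ takes this value too. Hence $c(\bv)\subseteq U$, and $\bv$ has exactly one occurrence of a letter from each $Z_x$.

As $Z_{p_1}=\{p_1,\dots,p_r\}$, exactly one $p_j$ occurs in $\bv$. If $x\in U_j$, then no letter of $Z_x\backslash\{x\}$ occurs in $\bv$, so $x$ occurs exactly once. If $x\in U\backslash U_j$, then $p_j\in Z_x\backslash\{x\}$, so $x$ does not occur. Thus $\bv$ is an arrangement of $U_j$, and lies in $L$.
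\end{proof}

\begin{cor}\label{cor:abs}
A finite ai-semiring $S$ is ANFB if $S_7\in\V(S)$, or if $S$ has a nonabelian nilpotent subgroup.
\end{cor}
\begin{proof}
The first case is immediate from Theorem~\ref{thm:abs}. For the second, suppose that $S\in V\subseteq\V(A)$, and take $M$ from Proposition~\ref{pro:transfer}, so that $S\in\V(\wp(M))$. The proof of \cite[Theorem 6.1]{JRZ} provides, for each finite ai-semiring $T$ with $S\in\V(T)$ and each $n$, an ai-semiring outside $\V(T)$ whose $n$-generated subsemirings lie in $\V(S)$. For $T=\wp(M)$, this semiring satisfies the $n$-variable identities of $V$ but is not in $\V(A)$. Hence $V$ is NFB.
\end{proof}

\section{Avoiding $S_7$ implies a finitely based extension}\label{sec:class}
Consider the following two conditions on a finite ai-semiring $S$:
\begin{align}
e&\leq x&&\text{for all idempotents $e$ and all $x\in eSe$};\tag{I}\label{I}\\
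x^{\omega+1}&\leq x&&\text{for all idempotents $e$ and all $x\in eSe$}.\tag{II}\label{II}
\end{align}
If $n\geq2$ is such that all $n$th powers in $S$ are idempotent, these conditions are expressed by the inequalities
\begin{equation}\label{eq:ineqs}
y^n\leq y^nxy^n\qquad\text{and}\qquad(y^nxy^n)^{n+1}\leq y^nxy^n.
\end{equation}

\begin{lem}\label{lem:dichotomy}
A finite ai-semiring $S$ has $S_7\notin\V(S)$ if and only if it satisfies \eqref{I} or \eqref{II}.
\end{lem}
\begin{proof}
Both inequalities in \eqref{eq:ineqs} fail in $S_7$ at $y=1$, $x=a$. Conversely, let $\bw\leq\bt$ hold in $S$ and fail in $S_7$ under an assignment $\psi$. Then $\psi(\bt)\in\{1,a\}$, every word of $\bt$ has this value, and $\psi(\bw)\neq\psi(\bt)$. Given an idempotent $e\in S$ and $x\in eSe$, replace the variables with $\psi$-values $1$, $a$ and $0$ by $e$, $x$ and $x^2$ respectively. The word $\bw$ takes a value $x^k$, where $x^0=e$ and $k$ is independent of $e$ and $x$.

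If $\psi(\bt)=a$, we obtain $x^k\leq x$ with $k\neq1$. If $\psi(\bt)=1$, we obtain $x^k\leq e$ with $k\neq0$, and hence $x^{k+1}\leq x$. So either \eqref{I} holds, or there is $j\geq1$ such that $x^{j+1}\leq x$ for all $e$ and $x$. In the latter case induction gives $x^{ij+1}\leq x$ for all $i$, and \eqref{II} follows.
\end{proof}

\begin{defn}
A finite ai-semiring $S$ is \emph{centred} if
\[
exgyf=egxyf
\]
for all idempotents $e,f$, all cyclic elements $g$ and all $x,y\in S^1$.
\end{defn}

A finite ai-semiring is centred if it satisfies $xyzt\approx xzyt$, or if its cyclic elements are central. This covers the commutative and the nilpotent cases, and the finite word semirings $S(W)$, $M(W)$, $S_c(W)$ and $M_c(W)$ of \cite{JRZ}.

\begin{thm}\label{thm:class}
The following are equivalent for a finite centred ai-semiring $S$, and in particular for a finite commutative ai-semiring\up:
\begin{enumerate}
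\item $S$ is SNFB\up;
\item $S$ is ANFB\up;
\item $S_7\in\V(S)$\up;
\item $S$ satisfies neither \eqref{I} nor \eqref{II}.
\end{enumerate}
When these conditions fail, $S$ embeds in a finitely based finite ai-semiring.
\end{thm}

The proof occupies the rest of the section. We write down two explicit finite sets of inequalities, show that $S$ satisfies one of them when (4) fails, and then show that each defines a variety generated by a finite algebra.

Fix $n\geq2$. The \emph{rules of type I} are
\begin{align}
\varepsilon&\leq x,\label{a1}\\
x_0x_1\dots x_n&\leq\sum_{i=0}^nx_0\dots x_{i-1}x_{i+1}\dots x_n,\label{a2}
\end{align}
and the \emph{rules of type II} are
\begin{align}
x_1y_1\dots x_ny_n&\leq\sum_{i=1}^nx_i^n\,x_1y_1\dots x_ny_n,\label{b1}\\
x_0x_1\dots x_n\,y&\leq\sum_{j=0}^nyx_j,\label{b2}\\
y\,x_0x_1\dots x_n&\leq\sum_{j=0}^nx_jy.\label{b3}
\end{align}
Every left side is linear. A language $L\subseteq X^*$ \emph{obeys} a rule $\bw\leq\bt$ if $\bp\sigma(\bt)\bq\subseteq L$ implies $\bp\sigma(\bw)\bq\in L$, for all $\bp,\bq\in X^*$ and all substitutions $\sigma$ of possibly empty words. We refer to the words of $\bp\sigma(\bt)\bq$ as the \emph{premises}, and to $\bp\sigma(\bw)\bq$ as the \emph{conclusion}.

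A \emph{padding} of the rule $\bw\leq\bt$ is an inequality
\[
z_1\dots z_n\,\bw'\,z_{n+1}\dots z_{2n}\leq z_1\dots z_n\,\bt'\,z_{n+1}\dots z_{2n},
\]
where the $z_i$ are new variables, and $\bw'\leq\bt'$ results from the rule by erasing some (possibly empty) set of variables. Let $W_n^{\rm I}$ and $W_n^{\rm II}$ be the ai-semiring varieties defined by all paddings of the rules of type I and of type II, respectively. Both are finitely based.

\begin{lem}\label{lem:inW}
Let $S$ be finite and centred, and let $n>|S|$ be such that all $n$th powers in $S$ are idempotent. If $S$ satisfies \eqref{I} then $S\in W_n^{\rm I}$, and if $S$ satisfies \eqref{II} then $S\in W_n^{\rm II}$.
\end{lem}
\begin{proof}
Let $P$ and $Q$ be products of $n$ elements of $S$. We must verify each rule after multiplication by $P$ on the left and $Q$ on the right, with its variables ranging over $S^1$. Two initial segments of the product $P$ have equal values, so $P=ses'$ for some idempotent $e$ and some $s,s'\in S^1$. Similarly $Q=rfr'$ with $f$ idempotent. For cyclic $g$ and $x,y\in S^1$, the centred property gives $PxgyQ=segs'xyQ$. Consequently
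\begin{equation}\label{eq:move}
PxgyQ=PgxyQ=PxygQ\qquad\text{and}\qquad PxeyQ=PxyQ.
\end{equation}
So between $P$ and $Q$ we may move cyclic elements, and insert or remove $e$, at will.

Assume \eqref{I}. Then $PQ=PeQ\leq PexeQ=PxQ$, which is \eqref{a1}. For \eqref{a2}, put $x_i'=ex_ie\geq e$. The chain $e\leq x_0'\leq x_0'x_1'\leq\dots\leq x_0'\dots x_n'$ has two equal consecutive terms. Hence some $x_i'$ can be deleted from $ex_0'\dots x_n'$ without changing its value. By \eqref{eq:move}, the element $Px_0\dots x_nQ$ equals one of the summands on the right side.

Assume \eqref{II}, and put $x=\sum_jex_je\in eSe$. As $x^{n+1}=x^{\omega+1}$ is cyclic, we have
\[
Px_0\dots x_nyQ\leq Px^{n+1}yQ=Pyx^{n+1}Q\leq PyxQ=\sum_jPyx_jQ.
\]
This is \eqref{b2}, and \eqref{b3} is proved in the same way.

For \eqref{b1}, identify $x,y\in S^1$ when $PxQ=PyQ$ for all products $P,Q$ of $n$ elements. This is a monoid congruence, and we work in the quotient. It has at most $n$ elements, and its $n$th powers are central idempotents by \eqref{eq:move}. Among the elements $u_i=x_1y_1\dots x_iy_i$, for $0\leq i\leq n$, there is a repetition $u_i=u_j$ with $i<j$. Put $h=(x_{i+1}y_{i+1}\dots x_jy_j)^n$ and $x=x_{i+1}$. Then $u_i=u_ih$, and $h=xd$ for some $d$. Since $h$ is a central idempotent, induction gives $h=x^kd^k$ for all $k\geq1$. Taking $k=n$ shows that $x^nh=h$. Hence $x^nu_i=u_ix^nh=u_i$, and so $x^nu_n=u_n$. Again the left side equals one of the summands on the right.
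\end{proof}

The next lemma is the heart of the proof. Its point is that the bound does not depend on the size of the alphabet.

\begin{lem}\label{lem:separate}
Let $X$ be finite, let $L\subseteq X^*$ obey the rules of one of the two types, and let $\bw\in X^*\backslash L$. Then there is a language $L'\supseteq L$ over $X$ that obeys the same rules, omits $\bw$, and is accepted by an automaton with at most $n^{n+1}+1$ states.
\end{lem}
\begin{proof}
For type I, rule \eqref{a1} says that $L$ is closed under taking subsequences. Let $\bv$ be a shortest subsequence of $\bw$ that is not in $L$. If $|\bv|>n$, then $\bv$ is a product of $n+1$ nonempty words, and \eqref{a2} gives $\bv\in L$. Thus $|\bv|\leq n$. Let $L'$ be the set of words that do not have $\bv$ as a subsequence. It contains $L$, omits $\bw$, obeys \eqref{a1}, and is accepted by an automaton with $|\bv|+1$ states. It also obeys \eqref{a2}, because an occurrence of $\bv$ in the conclusion misses one of the $n+1$ displayed factors.

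Now assume that $L$ obeys the rules of type II.

\smallskip
\noindent\textbf{Step 1: high powers are central.}
Write $\bu\equiv\bv$ when $\bp\bu\bq\in L\Leftrightarrow\bp\bv\bq\in L$ for all $\bp,\bq\in X^*$. This is a congruence on $X^*$. Rule \eqref{b2}, with $y$ empty and every $x_j$ equal to $\bx$, gives
\begin{equation}\label{eq:pump}
\bp\bx\bq\in L\ \Longrightarrow\ \bp\bx^{n+1}\bq\in L.
\end{equation}
In particular $\bp\bx^n\bq\in L$ implies $\bp\bx^{2n}\bq\in L$. The converse is \eqref{b1}, with every $y_i$ empty and every $x_i$ equal to $\bx$. So $\bx^n\equiv\bx^{2n}$, and hence $\bx^k\equiv(\bx^k)^{n+1}$ for $k\geq n$. Taking every $x_j$ to be $\bx^k$ in \eqref{b2} and \eqref{b3} now shows that $\bx^k\by\equiv\by\bx^k$ for all $k\geq n$ and all $\by$.

\smallskip
\noindent\textbf{Step 2: almost all letters of $\bw$ can be pumped.}
For $B\subseteq c(\bw)$ put $\be_B=\prod_{b\in B}b^n$; modulo $\equiv$, the order of the factors is immaterial. Choose $B$ maximal subject to $\be_B\bw\notin L$, and put $A=c(\bw)\backslash B$. Then $\bw$ has fewer than $n$ occurrences of letters from $A$. Otherwise $\bw=\by_0a_1\by_1\dots a_n\by_n$ with all $a_i\in A$, and by \eqref{b1} there is $i$ such that
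\[
\be_B\by_0a_i^na_1\by_1\dots a_n\by_n\notin L.
\]
This word is congruent to $\be_{B\cup\{a_i\}}\bw$, contrary to maximality. In particular $|A|<n$.

\smallskip
\noindent\textbf{Step 3: profiles.}
Let $G$ be the commutative monoid of pairs $(C,r)$ with $C\subseteq B$ and $r\in\mathbb{Z}_n^B$, under union and addition; we write its operation multiplicatively. For $\bu\in(A\cup B)^*$, let $\alpha(\bu)\in A^*$ be the result of erasing the letters of $B$. Let $\beta(\bu)=(c(\bu)\cap B,r)\in G$, where $r_b$ counts the occurrences of $b$ in $\bu$ modulo $n$. Both maps are homomorphisms. Put
\[
R=\{(\alpha(\bu),\beta(\bu))\mid\bu\in L\cap(A\cup B)^*\}.
\]
For $g=(C,r)$ in the image of $\beta$, put $\bz_g=\prod_{b\in C}b^{n+r_b}$, where $0\leq r_b<n$. This word is central modulo $\equiv$, and $\beta(\bz_g)=g$.

Replacing each occurrence of each $b\in B$ in $\bu$ by $b^{n+1}$ gives a word congruent to $\alpha(\bu)\bz_{\beta(\bu)}$, by Step 1. So \eqref{eq:pump} shows that
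\begin{equation}\label{eq:normal}
(\bv,g)\in R\ \Longrightarrow\ \bv\bz_g\in L.
\end{equation}
Each $b\in B$ occurs in $\bw$, and $b^n$ is a central idempotent modulo $\equiv$. We can therefore distribute the factors of $\be_B$ over all occurrences of the corresponding letters, obtaining $\be_B\bw\equiv\alpha(\bw)\bz_{\beta(\bw)}$. Hence $(\alpha(\bw),\beta(\bw))\notin R$.

For words $\bp,\bq,\by,\bx_0,\dots,\bx_n\in A^*$ we also have
\begin{equation}\label{eq:combine}
(\bp\by\bx_j\bq,\,g_j)\in R\ \text{ for all }j\ \Longrightarrow\ (\bp\bx_0\dots\bx_n\by\bq,\ g_0\dots g_n)\in R.
\end{equation}
Indeed, \eqref{eq:normal} and centrality give $\bp\by(\bx_j\bz_{g_j})\bq\in L$ for all $j$, and we may apply \eqref{b2}. The corresponding statement for \eqref{b3} holds by the same argument.

\smallskip
\noindent\textbf{Step 4: a small quotient of $G$.}
Let $R_0=\{g\mid(\alpha(\bw),g)\in R\}$ and write $\beta(\bw)=(B,s)$, so that $(B,s)\notin R_0$. By \eqref{eq:combine}, with $\bp=\alpha(\bw)$ and the other words empty, $R_0$ is closed under products of $n+1$ elements. We claim that there is a monoid homomorphism $h\colon G\to H$ with $h(\beta(\bw))\notin h(R_0)$, where $H$ is either $\mathbb{Z}_n$ or the $2$-element semilattice.

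This is trivial if $R_0$ is empty. If some $b\in B$ lies in the first coordinate of no member of $R_0$, let $h(C,r)$ record whether $b\in C$. Otherwise, choose for each $b\in B$ a member $g_b$ of $R_0$ whose first coordinate contains $b$. For every $(C,r)\in R_0$ we then have $(B,r)=(C,r)\prod_bg_b^n\in R_0$. So $s$ is not in the set $D$ of second coordinates of members of $R_0$. The nonempty set $D$ is closed under the operation $r-r'+r''=r+(n-1)r'+r''$, and so is a coset of a subgroup of $\mathbb{Z}_n^B$. The quotient by this subgroup is a direct sum of cyclic groups of orders dividing $n$. Hence some homomorphism $\chi\colon\mathbb{Z}_n^B\to\mathbb{Z}_n$ is constant on $D$ and takes a different value at $s$. Put $h(C,r)=\chi(r)$. This proves the claim.

In every case $H$ is commutative, has at most $n$ elements, and satisfies $x^{n+1}\approx x$.

\smallskip
\noindent\textbf{Step 5: the language $L'$.}
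Call a word $\bu$ \emph{relevant} if $\bu\in(A\cup B)^*$ and $|\alpha(\bu)|<n$. For relevant $\bu$, put $\tau(\bu)=(\alpha(\bu),h\beta(\bu))$. Let $L'$ consist of all irrelevant words in $X^*$, together with the relevant words $\bu$ such that $\tau(\bu)=(\bv,h(g))$ for some $(\bv,g)\in R$. Then $L\subseteq L'$. The word $\bw$ is relevant by Step 2, and $\bw\notin L'$ by Step 4. An automaton for $L'$ needs only to record $\tau(\bu)$ for the input $\bu$ read so far, with one further state for irrelevant input. As $|A|<n$, it has at most $n^n\cdot n+1$ states.

It remains to check the rules, and we need only consider instances whose conclusion is relevant. In such an instance of \eqref{b1}, the word substituted for some $x_i$ contains no letter of $A$. The $i$th premise is then relevant, and has the same $\tau$-value as the conclusion because $H\models x^{n+1}\approx x$. So if this premise is in $L'$, then so is the conclusion.

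Next consider an instance of \eqref{b2} with relevant conclusion $\bu=\bp\bx_0\dots\bx_n\by\bq$ and premises $\bu_j=\bp\by\bx_j\bq\in L'$. The premises are relevant, so there are $g_j\in G$ with $(\alpha(\bu_j),g_j)\in R$ and $h(g_j)=h\beta(\bu_j)$. By \eqref{eq:combine} we have $(\alpha(\bu),g_0\dots g_n)\in R$. Moreover
\[
h(g_0\dots g_n)=h\beta(\bp\by\bq)^{n+1}\prod_jh\beta(\bx_j)=h\beta(\bu).
\]
Thus $\bu\in L'$. Rule \eqref{b3} is handled in the same way.
\end{proof}

\begin{pro}\label{pro:fg}
For every $n\geq2$, each of $W_n^{\rm I}$ and $W_n^{\rm II}$ is generated by a finite ai-semiring.
\end{pro}
\begin{proof}
Let $W$ be either variety, and let $\bw\leq\bt$ be an inequality over a finite alphabet $X$ that fails in $W$. We find $L^\dagger\subseteq X^+$ such that $\bt\subseteq L^\dagger$, $\bw\notin L^\dagger$ and $\Syn(L^\dagger)\in W$, and such that $L^\dagger$ is accepted by an automaton whose number of states is bounded in terms of $n$ alone. By Lemma~\ref{lem:syn}, it will follow that $W$ is generated by its members of some bounded size. There are only finitely many of these up to isomorphism, and their direct product generates $W$.

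If $|\bw|<2n$, take $L^\dagger=X^+\backslash\{\bw\}$. This contains $\bt$, since $\bw\notin\bt$. Every instance of the left side of a padding has length at least $2n$, so $\Syn(L^\dagger)\in W$ by Lemma~\ref{lem:syn}(1). The bound on the number of states is clear.

Otherwise write $\bw=\ba\bw_0\bb$ with $|\ba|=|\bb|=n$, and put
\[
L=\{\bu\in X^*\mid W\models\ba\bu\bb\leq\bt\}.
\]
Any instance of a rule, once multiplied by $\ba$ on the left and $\bb$ on the right, is a substitution instance of a padding. Hence $L$ obeys the rules. As $\bw_0\notin L$, Lemma~\ref{lem:separate} provides a language $L'\supseteq L$ omitting $\bw_0$. Put
\[
L^\dagger=X^+\backslash\{\ba\bu\bb\mid\bu\in X^*\backslash L'\}.
\]
Then $\bw\notin L^\dagger$. Also $\bt\subseteq L^\dagger$, because $\ba\bu\bb\in\bt$ implies $\bu\in L$. The set removed from $X^+$ is accepted by a nondeterministic automaton with at most $n^{n+1}+1+2n$ states, so the subset construction gives the required bound.

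Finally, paddings have linear left sides, so in Lemma~\ref{lem:syn}(1) we need only substitute words. In such an instance, the conclusion and all premises share their first $n$ letters and their last $n$ letters. If these are not $\ba$ and $\bb$, then the conclusion is in $L^\dagger$. If they are, then removing them leaves an instance of a rule, which $L'$ obeys. Thus $\Syn(L^\dagger)\in W$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:class}]
Conditions (3) and (4) are equivalent by Lemma~\ref{lem:dichotomy}. Corollary~\ref{cor:abs} shows that (3) implies (2), and (2) trivially implies (1). Suppose that (4) fails. By Lemma~\ref{lem:inW} and Proposition~\ref{pro:fg}, the semiring $S$ lies in a finitely based variety generated by a finite ai-semiring $T$. Then $S\times T$ generates the same variety, so is FB. Any idempotent of $T$ forms a one-element subsemiring, so $S$ embeds in $S\times T$. In particular (1) fails.
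\end{proof}

\begin{cor}\label{cor:nil}
\begin{enumerate}
\item A finite commutative ai-semiring with an identity element $1$ is SNFB if and only if it has elements $x,y$ with $1\nleq x$ and $y^{\omega+1}\nleq y$.
\item Every finite ai-semiring with nilpotent multiplicative reduct embeds in a finitely based finite ai-semiring.
\end{enumerate}
\end{cor}
\begin{proof}
In (1), conditions \eqref{I} and \eqref{II} follow from their special cases with $e=1$. In (2), the only idempotent is the multiplicative zero, so the semiring is centred and satisfies \eqref{I}.
\end{proof}

\begin{remark}
Part (2) applies to the two examples of \cite{SRG}. It also applies to each $S_c(a_1\dots a_k)$, so the hypothesis of Theorem~\ref{thm:abs} cannot be restricted to finitely many values of $k$.
\end{remark}

\section{Two noncommutative obstructions}\label{sec:new}
We now show that neither \eqref{I} nor \eqref{II} rules out the SNFB property in general.

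For the first example, take the $7$-element monoid with zero generated by $e$ and $a$, subject to $e^2=e$ and $a^2=aea=0$. Order it by
\[
0<a<ea<eae<1<e\qquad\text{and}\qquad a<ae<eae,
\]
with $ea$ and $ae$ incomparable. Multiplication by $e$ or by $a$, on either side, preserves this order. So the nonempty order ideals form an ai-semiring $T_8$, in which addition is union and the product of two ideals is the ideal generated by their setwise product. We identify each element of the monoid with the ideal it generates. There is just one further element, namely $ea+ae$, and it lies strictly below $eae$. Note that $0$ is here the \emph{least} element, so $T_8$ is a semiring with $0$ and $1$ in the classical sense.

For the second example, let $B_0=\{e,a,f,0\}$ be the flat semiring whose nonzero products are $ee=e$, $ff=f$ and $ea=af=a$. Let $S_{53}$ be the chain $1<b<\infty$, with $1$ a multiplicative identity, $\infty$ a multiplicative zero and $b^2=\infty$. Both are finitely based \cite{sha,ZRCSD}. Let $T_6$ be the $6$-element subdirect product $(B_0\times\{\infty\})\cup(\{0\}\times S_{53})$.

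\begin{pro}\label{pro:examples}
Let $S$ be $T_6$ or $T_8$. Then $S_7\notin\V(S)$, all subgroups of $S$ are trivial, and $S$ is not INFB.
\end{pro}
\begin{proof}
Both $B_0$ and $S_{53}$ satisfy \eqref{I}, and hence so does $T_6$. In $T_8$ every element other than $1$ and $e$ has square $0$, so $x^2\leq x$ and \eqref{II} hold. Lemma~\ref{lem:dichotomy} gives the first claim.

We next check the four identities $xyxzx\approx xyzx$, where $y$ or $z$ may be omitted. They hold in $S_{53}$, which satisfies $xy\approx yx$ and $x^3\approx x^2$. In $B_0$, each side is nonzero exactly when all of its variables take the same value $e$ or $f$. In $T_8$, a product with two factors in the interval $[0,eae]$ is $0$. This leaves the case $x=1$, and the case where $x=e$ and one of $y,z$ is omitted or lies in $\{1,e\}$; both are immediate.

These identities include $x^3\approx x^2$, so subgroups are trivial. They reduce every word to one in which each letter occurs at most twice. Hence they define a locally finite variety of semigroups and so, by distributivity, a locally finite variety of ai-semirings; see \cite[Theorem 2.11]{JRZ}.
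\end{proof}

\begin{thm}\label{thm:T8}
The semiring $T_8$ is ANFB.
\end{thm}
\begin{proof}
Let $T_8\in V\subseteq\V(A)$ with $A$ finite. As before, we may assume that $V$ consists of ai-semirings. Take $M$ from Proposition~\ref{pro:transfer}. Given $K$, apply Lemma~\ref{lem:family} to $M\times M$ to obtain $X$ and $\mathscr{F}$. We work over the alphabet $X\cup X'\cup\{z\}$, where $X'=\{x'\mid x\in X\}$ is a disjoint copy of $X$. Let $L$ consist of all words in which $z$ occurs at least twice, together with all words $\bp z\bq$ such that $c(\bp)=U$ and $c(\bq)=U'$ for some $U\in\mathscr{F}$.

Put $\bw=x_1\dots x_N\,z\,x_1'\dots x_N'$, which is not in $L$. Let $\bt\subseteq L$ be the sum of the words $\bu z\bu'$, where $\bu$ ranges over the arrangements of members of $\mathscr{F}$ and $\bu'$ is the copy of $\bu$ over $X'$. Given an assignment $\phi$ into $M$, apply Lemma~\ref{lem:family}(2) to the map $x\mapsto(\phi(x),\phi(x'))$. This yields a word of $\bt$ with the same value as $\bw$. So $V\models\bw\leq\bt$, which is condition (b) of Lemma~\ref{lem:test}.

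For (a), let $T_8\models\bv\leq\bs$, where $\bs$ is a sum of at most $K$ words of $L$. We may assume that $z$ occurs at most once in $\bv$. Let $U_1,\dots,U_r$ be the distinct members of $\mathscr{F}$ that arise from words of $\bs$ with a single $z$. In each assignment below, $z$ is sent to $a$ and the letters not mentioned are sent to $1$. All words containing $z$ twice then take the value $0$.

First assign nothing further. Then $\bs\leq a$ and $1\nleq a$, so $z$ occurs in $\bv$. Write $\bv=\bp z\bq$.

Next send the letters outside $c(\bv)$ to $0$. Then $\bv$ has value $a$, so some word of $\bs$ is nonzero. Thus $r\geq1$, and we may assume that $U_1\cup U_1'\subseteq c(\bv)$.

Next send all of $X'$ to $e$. Then $\bs\leq ae$, while neither $ea$ nor $eae$ is below $ae$. So $\bp$ contains no letter of $X'$. Dually, $\bq$ contains no letter of $X$. Hence $U_1\subseteq c(\bp)\subseteq X$ and $U_1'\subseteq c(\bq)\subseteq X'$.

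Finally, let $y$ be a private point of $U_1$ among $U_1,\dots,U_r$, and let $x\in c(\bp)$. Send $x$ and $y'$ to $e$. Then $\bv$ has value $eae$, which is not below $ea+ae$, so some word of $\bs$ has value $eae$. This means that $x,y\in U_i$ for some $i$, and necessarily $i=1$. Thus $c(\bp)=U_1$. Dually $c(\bq)=U_1'$, and so $\bv\in L$.
\end{proof}

The second example needs a different argument. The block decomposition in its proof is of the kind used in the study of the condition $e\leq exe$ on ordered semigroups; see Pin and Weil~\cite{PW}.

\begin{thm}\label{thm:T6}
Every finite ai-semiring $R$ whose variety contains $B_0$ and $S_{53}$ is NFB. Thus $T_6$ is SNFB.
\end{thm}
\begin{proof}
By Corollary~\ref{cor:abs} we may assume that $S_7\notin\V(R)$. The second inequality in \eqref{eq:ineqs} fails in $S_{53}$ at $y=1$, $x=b$, so $R$ satisfies \eqref{I} by Lemma~\ref{lem:dichotomy}. Put $m=|R|$ and $k=(2m^2+1)(m+1)$. Given $K$, choose $N>Kk$ and put $\bw=x_1\dots x_N$.

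For $I\subseteq\{1,\dots,N\}$ with $|I|\leq k$, form $\bu_I$ from $\bw$ by replacing each maximal interval $J$ of positions outside $I$ by a single new letter $y_{I,J}$. Let $L$ be the set of these words $\bu_I$, over the alphabet of all letters $x_i$ and $y_{I,J}$. Note that $\bw\notin L$. We verify the conditions of Lemma~\ref{lem:test} for $\V(R)$.

For (b), we show that $R\models\bw\leq\sum_I\bu_I$. Fix an assignment $\phi$ into $R$. Write $\bw=\bw_1\dots\bw_r\bw'$, where each \emph{block} $\bw_i$ has length $m+1$ and $|\bw'|\leq m$. Two nonempty prefixes of $\bw_i$ have the same value. So we can write $\bw_i=\bp_i\bq_i$, with $\bp_i$ nonempty and $\phi(\bp_i)e_i=\phi(\bp_i)$ for some idempotent $e_i$. Give the $i$th block the label $(s_i,e_i)$, where $s_i=\phi(\bw_1\dots\bw_{i-1}\bp_i)$.

Put $i_1=1$. Having defined $i_h$, let $j_h$ index the last block with the same label as block $i_h$, and put $i_{h+1}=j_h+1$; stop when $j_h=r$. The blocks $i_1,i_2,\dots$ have distinct labels, so there are at most $m^2$ stages. Let $I$ consist of the positions in $\bw'$ and in the blocks $i_h$ and $j_h$. Then $|I|\leq k$.

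We show by induction on $h$ that the prefix of $\bu_I$ ending with block $j_h$ has value at least $\phi(\bw_1\dots\bw_{j_h})$. Write $i=i_h$ and $j=j_h$. The step is trivial if $i=j$. Otherwise this prefix is $\bv\bw_i\by\bw_j$, where $\by$ is a new letter or is empty, and where $\phi(\bv\bp_i)\geq s_i$ by induction. Since $e_i=e_j$ and $s_i=s_j$, condition \eqref{I} gives
\begin{align*}
\phi(\bv\bw_i\by\bw_j)&=\phi(\bv\bp_i)\,e_i\phi(\bq_i\by\bp_j)e_i\,\phi(\bq_j)\\
&\geq\phi(\bv\bp_i)\,e_i\,\phi(\bq_j)=\phi(\bv\bp_i)\phi(\bq_j)\geq s_j\phi(\bq_j)=\phi(\bw_1\dots\bw_j).
\end{align*}
Multiplying the final inequality of the induction by $\phi(\bw')$ gives $\phi(\bu_I)\geq\phi(\bw)$, as required.

For (a), let $\bv\leq\bs$ hold in $B_0$ and $S_{53}$, where $\bs$ is a sum of at most $K$ words of $L$. Associate the interval $\{i\}$ with $x_i$, and the interval $J$ with $y_{I,J}$. For $1\leq d\leq N$, send a letter to $e$, $a$ or $f$ in $B_0$, according as its interval lies to the left of $d$, contains $d$, or lies to the right of $d$. Every word of $L$ has value $a$, and hence so does $\bv$. The only products equal to $a$ have the form $e\dots eaf\dots f$. As this holds for every $d$, the intervals of the successive letters of $\bv$ partition $\{1,\dots,N\}$ from left to right.

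Now use $S_{53}$. Sending one letter to $\infty$ and the rest to $1$ shows that each letter of $\bv$ occurs in $\bs$. Sending two letters to $b$ and the rest to $1$ shows that any two distinct letters of $\bv$ occur together in some word of $\bs$, since the words of $\bs$ are linear. If $\bv$ contains no letter $y_{I,J}$, then $\bv=\bw$, and all of $x_1,\dots,x_N$ occur in $\bs$. This is impossible, as $N>Kk$. So $\bv$ contains some $y_{I,J}$. This letter occurs in no word of $L$ except $\bu_I$, so $c(\bv)\subseteq c(\bu_I)$. The partition property now forces $\bv=\bu_I\in L$.
\end{proof}

\section{Open problems and future directions}\label{sec:problems}
Theorem~\ref{thm:class} settles the SNFB property for centred ai-semirings, while Section~\ref{sec:new} shows that a general answer must involve further obstructions. By Lemma~\ref{lem:dichotomy} and Corollary~\ref{cor:abs}, only semirings satisfying \eqref{I} or \eqref{II} remain to be considered.

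\begin{problem}
\begin{enumerate}
\item Which finite ai-semirings are SNFB? Is the property decidable?
\item What is the answer for flat semirings, and for ai-semirings with an identity element?
\end{enumerate}
\end{problem}

The proof of Theorem~\ref{thm:T6} applies condition \eqref{I} to the generating semiring $R$ itself, so it cannot be combined with Proposition~\ref{pro:transfer}.

\begin{problem}
Is $T_6$ ANFB? More generally, is every SNFB ai-semiring ANFB?
\end{problem}

Finally, the finitely based semiring supplied by Theorem~\ref{thm:class} is very large.

\begin{problem}
If $S$ is a finite commutative ai-semiring with $S_7\notin\V(S)$, how small can a finitely based ai-semiring containing $S$ be, in terms of $|S|$?
\end{problem}

\end{document}
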